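# Inversion of negative magnetoresistance. The scattering cross-section from the statistics of closed paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak-localization magnetoresistance of a 2D system is shown to determine the full angular dependence of the scattering cross-section. The large-area tail of the area distribution of closed paths yields the angular relaxation lengths one after another through an explicit recursion. No extrapolation to zero temperature is needed. One curve at one temperature fixes these lengths and the true phase breaking time to all orders in $\tau/\tau_\varphi$, even when the prefactor and a smooth background are unknown. For a cross-section with finitely many harmonics, one background-free curve at a sufficiently low temperature fixes them exactly.

## I. Introduction

The low-field negative magnetoresistance of a disordered 2D conductor comes from interference on closed paths. Measurements are usually fitted to the expression [1]

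$$\Delta\sigma=aG_0\left[\psi\!\left(\tfrac12+\frac{\gamma}{b}\right)-\ln\frac{\gamma}{b}\right].\tag{1}$$

Here $G_0=e^2/2\pi^2\hbar$, $b=B/B_{tr}$, $B_{tr}=\hbar c/2el^2$, $\gamma=l/l_\varphi=\tau/\tau_\varphi$, and $l$ is the transport mean free path. Equation (1) holds in the diffusion approximation and carries no information about the angular dependence of scattering. In simulations beyond that approximation, the fitted $\gamma$ misses the true value by 10–30% [2].

Minkov et al. [2,3] showed that the Fourier transform of the curve gives the area distribution of closed paths $W(S)$ and their average length $\overline L(S)$. Their procedure requires an extrapolation to $T=0$ and assumes $\overline L\propto S^\beta$. One of their structures scatters anisotropically. No theory was available for that case, and they assumed that anisotropy does not affect long paths.

Other work has treated the direct problem of calculating the curve for given disorder. It has been solved beyond the diffusion approximation for isotropic scattering [4,5] and for particular cross-sections with a few harmonics [6]. The diffusive area distribution is known [7], and simulations show that the curve is sensitive to anisotropy [8]. Angular harmonics can be recovered recursively in radiative transfer [9], and they enter the nonlocal conductivity through a continued fraction [10]. Those approaches use spatially or angularly resolved data.

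In this paper we solve the inverse problem for the magnetoresistance of a macroscopic sample. To our knowledge, it has not been shown before that this curve determines the cross-section.

## II. Basis of method

We consider an isotropic spectrum without spin-orbit coupling, $k_Fl\gg1$, classically weak fields, and Born scattering by Gaussian disorder. As in Refs. 2 and 3, dephasing is described by the factor $e^{-L/l_\varphi}$. The length $l$ is known from the density and mobility, and we set $l=1$.

Let $w(\theta)\,d\theta/2\pi$ be the probability of scattering through the angle $\theta$ per unit length. We assume only that $w$ is even and that $0<\eta\le w\le\bar w$. The angular relaxation lengths $l_m$ are defined by

$$\lambda_m=\frac1{l_m}=\int\frac{d\theta}{2\pi}\,w(\theta)(1-\cos m\theta),\qquad \lambda_0=0,\quad\lambda_1=1.\tag{2}$$

For $m\ge1$ we have $\eta\le\lambda_m\le2\bar w$. As $m\to\infty$, $\lambda_m$ tends to the total rate $w_0$, and $w_0-\lambda_m$ are the Fourier coefficients of $w$. The $l_m$ therefore determine $w$.

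Consider a closed path of $\mathcal N\ge3$ flights with lengths $r_i$ and directions $\mathbf n_i$ (polar angles $\phi_i$). Its interference with the reversed path enhances the backscattering $-\mathbf n_{\mathcal N}\to\mathbf n_{\mathcal N}$ and reduces the transition $-\mathbf n_{\mathcal N}\to-\mathbf n_1$ by the same amount [5]. In both processes the remaining impurity line carries $w(\theta)$, where $\theta$ is the angle between $\mathbf n_{\mathcal N}$ and $-\mathbf n_1$. The transport rate acquires the factor $2-(1-\mathbf n_1\cdot\mathbf n_{\mathcal N})=1-\cos\theta$, while the stationary-phase factor does not depend on $w$. With $t(\theta)=w(\theta)(1-\cos\theta)$, the weight of the path is

$$d\mathcal M=2\pi\,t(\phi_{\mathcal N}-\phi_1-\pi)\,\delta\Big(\sum_i r_i\mathbf n_i\Big)\prod_{i=1}^{\mathcal N-1}w(\phi_{i+1}-\phi_i)\prod_{i=1}^{\mathcal N}e^{-w_0r_i}\,dr_i\frac{d\phi_i}{2\pi}.\tag{3}$$

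The conductivity correction is $\delta\sigma=-G_0f_\gamma(b)$, where

$$f_\gamma(b)=\int d\mathcal M\,e^{-\gamma L}\cos bS=2\pi\int dS\,W(S)\,e^{-\overline L/l_\varphi}\cos bS.\tag{4}$$

The first integral includes the sum over $\mathcal N$. The second is the representation of Refs. 2 and 3, with $W$ now including nonbackscattering processes. For constant $w$, Eq. (4) is the sum of Eqs. (11) and (17) of Ref. 5. Equations (3) and (4) are the only physical input, and from them we prove three statements.

**(A) The area distribution determines the cross-section.** As $S\to\infty$, to all orders,

$$4\pi S\,W(S)\sim1+\sum_{k\ge1}c_kS^{-k},\tag{5}$$

$$c_1=-\frac{3\pi}{8}\,l_2,\qquad c_2=\frac38+\frac{l_2^2}{8}\left(6+23\,l_3-\frac3{l_3}\right).\tag{6}$$

The coefficient $c_{m-1}$ depends only on $l_2,\dots,l_m$ and is strictly monotonic in $l_m$. Hence the tail of $W$ determines $w$, and through Eq. (3) it also determines $\overline L(S)$ at every $l_\varphi$.

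**(B) One curve at finite temperature suffices, to all orders in $\gamma$.** Let the measured curve be $\Delta\sigma/G_0=-af_\gamma(b)+q(b)$. The unknown prefactor $a$ lies in a fixed compact interval of positive numbers. The unknown background $q$ is even and smooth, with fixed bounds on each derivative. Suppose that the curves of two systems differ by at most $\epsilon$ on $0<b\le b_0$, and put $\bar\gamma=\max(\gamma,\gamma')\le1$. Then, for every $m$, every $P$ and every $\alpha<1$,

$$|a-a'|+|\gamma-\gamma'|+|l_m-l_m'|\le C\left(\epsilon^\alpha+\bar\gamma^{P}\right).\tag{7}$$

**(C) For finitely many harmonics the determination is exact.** For every $M$ there is $\gamma_M>0$ with the following property. Let $w$ and $w'$ be trigonometric polynomials of degree at most $M$, let $\bar\gamma\le\gamma_M$, and let the backgrounds be constant. If the curves coincide, then $a=a'$, $\gamma=\gamma'$ and $w=w'$.

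The positive constants $c$, $C$ and $\gamma_M$ depend only on the stated bounds and on the orders considered.

## III. Low-field expansion

Define $e_k(b)=|b|^k$ for odd $k$, $e_k(b)=-b^k\ln|b|$ for even $k\ge0$, and $e_k=0$ for even $k<0$. We show that for every $n$, uniformly in $0\le\gamma\le b\le\frac12$,

$$f_\gamma(b)=\sum_{|k|<n}s_k(\gamma)\,e_k(b)+\sum_{|2k|<n}u_k\,b^{2k}+O\!\left(b^n|\ln b|+(\gamma/b)^n\right),\tag{8}$$

with $s_k(\gamma)=\sum_{p<n}s_{kp}\gamma^p$. The $s_{kp}$ are found explicitly below. The $u_k$, which depend on $w$ and $\gamma$, will not be needed.

### A. Splitting of paths

We use a regeneration device familiar from Markov chains [11]. At each of the $\mathcal N-1$ inner vertices write $w=\eta+(w-\eta)$, and call the vertex isotropic if the first term is taken. Isotropic vertices cut a path into segments. Let $\mathcal M_j$ and $f_j$ be the contributions of paths with $j$ segments. Then

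$$\int e^{c(\mathcal N+L)/j}\,d\mathcal M_j\le C.\tag{9}$$

To prove this, bound $t$ and the weights of the first three inner vertices by constants. The first three flights become independent and isotropic. The integral of the $\delta$ function over them is then at most a constant times $\int d^2q\,(q^2+\eta^2/4)^{-3/2}<\infty$.

In the remaining open path, the exponential in Eq. (9) changes the weight $1/w_0$ of a flight to $1/(w_0-\varepsilon)$, with $\varepsilon\le\eta/2j$ if $c$ is small. Each segment gives $\sum_{i\ge1}(w_0-\eta)^{i-1}(w_0-\varepsilon)^{-i}=1/(\eta-\varepsilon)$, and each isotropic vertex gives $\eta$. The total is at most $C(1-1/2j)^{-j}$, which is bounded.

Since $|S|\le L^2$, Eq. (9) implies, for all real $b$,

$$|\partial_b^pf_j|\le C_p\,j^{2p}.\tag{10}$$

### B. Landau levels

Let $b>0$ and $\gamma\le1$. The propagator of one segment is

$$R=(\gamma+\hat\lambda+\eta P_0+i\,\mathbf n\cdot\boldsymbol\pi)^{-1}.$$

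Here $[\pi_x,\pi_y]=ib$, the operator $\hat\lambda$ equals $\lambda_{|m|}$ on the harmonic $e^{im\phi}$, and $P_0$ projects onto $m=0$. For $j\ge5$,

$$f_j=2\pi\,\mathrm{tr}\left[TR\,(\eta P_0R)^{j-1}\right],$$

with the trace taken per unit area. The operator $T$ is diagonal with entries $(-1)^mt_{|m|}$, where $t_m$ are the Fourier coefficients of $t$. Thus $t_m=\frac12(\lambda_{m+1}+\lambda_{m-1})-\lambda_m$ for $m\ge1$, and $|t_m|\le t_0=1$.

In terms of Landau ladder operators, $\mathbf n\cdot\boldsymbol\pi=\sqrt{b/2}\,(e^{-i\phi}\hat a+e^{i\phi}\hat a^\dagger)$. As in Ref. 6, the difference $N$ between the Landau index and $m$ is conserved. Only blocks with $N\ge0$ contain $m=0$, and each has degeneracy $b/2\pi$ per unit area.

Put $x=b(N+\frac12)$ and $z=x+\gamma$. Each block of $R^{-1}$ is symmetric and tridiagonal. Its element between the harmonics $\pm(m-1)$ and $\pm m$ is $i\sqrt{y_m^\pm}$, where

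$$y_m^\pm=\tfrac12\left[x\pm\left(m-\tfrac12\right)b\right].\tag{11}$$

The lower branch ends at $y^-_{N+1}=0$. On both branches $0\le y_m^\pm\le mx$, because $b\le2x$.

Let $1/K_m^\pm$ be the corner element of the inverse of the half-block that starts at $\pm m$. It is real, since complex conjugation of the block amounts to the sign change $(-1)^m$. It is positive, since the Hermitian part of the block is positive. Gaussian elimination gives $R_{00}=1/(\eta+D)$ and $R_{\pm m,0}^2=(-1)^m\rho_m^\pm R_{00}^2$, where

$$K_m^\pm=\gamma+\lambda_m+\frac{y_{m+1}^\pm}{K_{m+1}^\pm},\qquad \rho_m^\pm=\prod_{i=1}^m\frac{y_i^\pm}{(K_i^\pm)^2},\qquad D=\gamma+\sum_\pm\frac{y_1^\pm}{K_1^\pm}.\tag{12}$$

Therefore

$$f_j=\frac b\eta\sum_{N\ge0}U g^{\,j},\qquad g=\frac1{1+D/\eta},\qquad U=1+\sum_{m\ge1}t_m(\rho_m^++\rho_m^-).\tag{13}$$

We need four bounds:

$$\sum_{i\ge m}\lambda_i\rho_i^\pm\le K_m^\pm\rho_m^\pm,\qquad |U|\le\frac1g,\qquad D\ge c\min(z,1),\qquad b\sum_Ng^4\le C.\tag{14}$$

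The first follows by iterating $K_m\rho_m=(\gamma+\lambda_m)\rho_m+K_{m+1}\rho_{m+1}$. The second follows from the first at $m=1$. The third follows from $K_2^+\ge\eta$, $y_2^+\le2y_1^+$ and $y_1^+\ge x/2$. The fourth sum is, up to a constant, the return density of four-segment paths with magnetic phases. Dropping the phases, we bound it as in Eq. (9).

The fourth bound also gives $g\le Cb^{-1/4}$. Any part of the sum (13) is at most $C\max g^{\,j-5}$, with the maximum taken over that part. For fixed $z_0>0$ and $j\ge21$, it follows that

$$\Big|\,b\sum_{z>z_0}Ug^{\,j}\Big|\le Ce^{-cj}(1+b)^{-4},\qquad |f_j|\le Ce^{-cjb}\quad(b\le1).\tag{15}$$

### C. Long paths

Assign degree one to each of $x$, $b$ and $\gamma$. Finitely many iterations of Eq. (12) give expansions $D=z+\dots$ and $U=1+\dots$ to any degree $d$, with remainder $O(z^{d+1})$. The tail of $U$ is controlled by the first bound in (14).

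The end of the lower branch needs no separate treatment, because any term containing $y_i^-$ with $i>N+1$ also contains $y^-_{N+1}=0$. The expansions are even in $b$, because $b\to-b$ exchanges the branches.

Take $n'=4n+4$. Write $g^j=e^{-jz/\eta}e^{-j\chi}$ with $\chi=O(z^2)$, and expand the second factor. For $z\le z_0$, with $z_0$ small,

$$\eta^{-1}Ug^{\,j}=e^{-jz/\eta}\sum_{k<n'}j^{-k}Q_k(jx,jb,j\gamma)+O\!\left(j^{-n'}e^{-cjz}\right),\tag{16}$$

where the polynomials $Q_k$ are even in their second argument.

Let $F_j$ be $|b|\sum_{N\ge0}$ of the explicit term in Eq. (16). The identity $|b|\sum_Ne^{-sx}=b/[2\sinh(sb/2)]$ and its $s$-derivatives give

$$F_j=\sum_{k<n'}j^{-1-k}\varphi_k(jb,j\gamma).$$

Each $\varphi_k$ is an even Schwartz function of its first argument, uniformly in the second. Thus $F_j$ also satisfies Eq. (10). By Eqs. (15) and (16), $|f_j-F_j|\le Cj^{-n'}(1+|b|)^{-4}$ for $j\ge21$.

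On any unit interval, the Landau–Kolmogorov inequality for the maximum norm reads

$$\|v^{(p)}\|\le C_p\left(\|v\|+\|v\|^{1/2}\|v^{(2p)}\|^{1/2}\right).\tag{17}$$

It gives $|\partial_b^p(f_j-F_j)|\le Cj^{2p-n'/2}(1+|b|)^{-2}$, which is summable over $j$ for $p\le n$.

Put $F=\sum_{j\ge21}F_j$. We have shown that $f_\gamma-F$ is an even function of $b$ with $n$ derivatives bounded uniformly in $\gamma$. It contributes only to the $u_k$ and to the remainder in Eq. (8).

### D. Summation

Summing over $j$ first gives $F=b\sum_NH(x,b,\gamma)$. The function $H$ is a finite sum of monomials in $x$, $b^2$ and $\gamma$, multiplied by the exponentially decaying functions

$$\sum_{j\ge21}j^ie^{-jz/\eta}=i!\,(\eta/z)^{i+1}+(\text{analytic at }z=0).$$

The pole terms are those obtained by replacing the sum over $j$ with $\int_0^\infty dj$. Degree by degree, they therefore reproduce

$$\int_0^\infty\frac{Ug^j}{\eta}\,dj=\frac{U}{\eta\ln(1+D/\eta)}=\frac UD+(\text{power series}).$$

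So, up to a power series, $H$ consists of the terms of $U/D$ with degree below $n'-1$. Expanding these also in $\gamma/x$, we write

$$\frac UD=\sum A_{\mu\nu p}\,x^\mu b^{2\nu}\gamma^p,\qquad \nu,p\ge0,\quad \mu+2\nu+p\ge-1.$$

There are finitely many terms of given degree and given $p$.

For $\gamma\le b\le2x$ we have $|\partial_\gamma^nH|\le Cx^{-1-n}$. Replacing $H$ by its Taylor polynomial in $\gamma$ thus changes $F$ by $O((\gamma/b)^n)$. Each Taylor coefficient is a finite sum of terms $b^{2\nu}h(x)$, where $h$ decays exponentially and has a Laurent expansion $\sum h_\mu x^\mu$ at zero. For such functions the Euler–Maclaurin formula gives [12]

$$b\sum_{N\ge0}h\!\left(b(N+\tfrac12)\right)\sim\text{const}-h_{-1}\ln b+\sum_{\mu\ne-1}h_\mu\,\zeta(-\mu,\tfrac12)\,b^{\mu+1}.\tag{18}$$

The Hurwitz function $\zeta(-\mu,\frac12)$ vanishes for even $\mu\ge0$. Every term is therefore an even power of $b$, except those with $\mu=-1$ or even $\mu\le-2$. This proves Eq. (8), with

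$$s_{kp}=A_{-1,\,k/2,\,p}\quad(k\text{ even}),\qquad s_{kp}=\sum_{\mu=-2,-4,\dots}\zeta(-\mu,\tfrac12)\,A_{\mu,\,(k-1-\mu)/2,\,p}\quad(k\text{ odd}).\tag{19}$$

The coefficient $s_{kp}$ comes from degree $k+p-1$. The leading term $1/z$ gives $s_{00}=1$, $s_{-1,0}=0$ and $s_{-1,1}=-\pi^2/2$.

### E. Area distribution

Set $\gamma=0$, and consider three contributions to $W$.

For $j\le20$, separate the length of a path from its shape. At fixed $\mathcal N$ the weight is proportional to $L^{\mathcal N-3}e^{-w_0L}dL$, and the area is proportional to $L^2$. Since $L^{\mathcal N-2}e^{-w_0L}\le w_0\int_L^\infty y^{\mathcal N-2}e^{-w_0y}dy$, the density of areas is at most

$$\frac{w_0}{2S}\int_{L\ge\sqrt S}L\,d\mathcal M_j.$$

By Eq. (9), this decays faster than any power of $S$.

The function $\sum_{j\ge21}(f_j-F_j)$ has $n$ integrable derivatives, so its Fourier transform is $O(S^{-n})$.

The function $F$ is smooth for $b\ne0$ and decays exponentially. Its expansion at zero may be differentiated termwise, because $b\,\partial_b$ replaces $h$ by $(xh)'$ in Eq. (18). Its transform at large $S$ is therefore obtained by transforming the singular terms [13].

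Since $n$ is arbitrary, we obtain Eq. (5) with

$$c_k=(-1)^{k/2}\,k!\,s_{k0}\quad(k\text{ even}),\qquad c_k=\frac2\pi(-1)^{(k+1)/2}\,k!\,s_{k0}\quad(k\text{ odd}).\tag{20}$$

## IV. Reconstruction of the cross-section

### A. Recursion

Put $\Pi_m=(l_2\cdots l_{m-1})^2$, with $\Pi_2=1$, and

$$Y_m=\prod_{i=1}^my_i^++\prod_{i=1}^my_i^-.$$

By Eq. (12), $l_m$ first enters $D$ in degree $m$, through the term $(-1)^{m-1}\Pi_ml_mY_m$. It first enters $U$ in degree $m-1$, through $t_{m-1}$, as $\Pi_mY_{m-1}/2l_m$. It therefore first enters $U/D$ in degree $m-2$, and $s_{kp}$ is a polynomial in $l_2,\dots,l_{k+p+1}$ and their reciprocals.

At $\gamma=0$, the part of degree $m-2$ that contains $l_m$ is

$$\Pi_m\left[\frac{Y_{m-1}}{2l_m\,x}+(-1)^m\,l_m\frac{Y_m}{x^2}\right].\tag{21}$$

The polynomial $Y_m$ has the parity of $m$ in $x$. For even $m$, only the $x^{-2}$ term of Eq. (21) contributes to Eq. (19). For odd $m$, only the $x^{-1}$ terms contribute.

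Write $(\frac12)_m=\prod_{i=1}^m(i-\frac12)$ and $\Sigma_m=\sum_{i=1}^m(i-\frac12)^{-1}$. Then $Y_m(0,b)=2^{1-m}(\frac12)_mb^m$ for even $m$, and $\partial_xY_m(0,b)=2^{1-m}(\frac12)_m\Sigma_mb^{m-1}$ for odd $m$. With $\zeta(2,\frac12)=\pi^2/2$, we find

$$s_{m-1,0}=Z_m+\Pi_m\times\begin{cases}\pi^2\,2^{-m}\,(\tfrac12)_m\;l_m,& m\text{ even},\\[4pt] 2^{1-m}\,(\tfrac12)_{m-1}\left[\dfrac1{l_m}-(m-\tfrac12)\,\Sigma_m\,l_m\right],& m\text{ odd}.\end{cases}\tag{22}$$

Here $Z_m$ depends only on $l_2,\dots,l_{m-1}$ and is given by Eq. (19).

Equation (22) is the recursion. For even $m$ it is linear in $l_m$. For odd $m$ the contributions of $U$ and $D$ both decrease with $l_m$, so there is exactly one positive root. In both cases $|\partial s_{m-1,0}/\partial l_m|\ge c$.

For the first two coefficients we use $Y_2=\frac12x^2+\frac38b^2$, $Y_3=\frac14x^3+\frac{23}{16}xb^2$, and

$$\begin{aligned}D&=x-l_2Y_2+l_2^2\left(\tfrac14x^3+\tfrac{15}{16}xb^2+l_3Y_3\right)+\dots,\\ U&=1+\left(\tfrac1{2l_2}-1\right)x+\left[\tfrac12l_2^2\left(1+\tfrac1{l_3}\right)+l_2-1\right]Y_2+\dots\end{aligned}\tag{23}$$

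These give $s_{10}=3\pi^2l_2/16$ and $s_{20}=[\,l_2^2(3/l_3-6-23l_3)-3\,]/16$, which is Eq. (6). Statement (A) is proved.

As a check, for isotropic scattering Eq. (23) gives

$$1-\frac1{1+D}=x-\tfrac32x^2-\tfrac38b^2+\tfrac52x^3+\tfrac{25}8xb^2+\dots$$

This agrees with the expansion of $1-\int_0^\infty e^{-r-br^2/4}L_N(br^2/2)\,dr$ in the theory of Refs. 4 and 5.

### B. One curve at finite temperature

Fix $m$, an integer $P\ge2$ and $0<\alpha<1$. Put $k_*=m+P^2$, $P'=P/\alpha$ and $\delta=\epsilon+\bar\gamma^{P'}$. We may assume that $\delta$ is small, since otherwise Eq. (7) is trivial. We may also assume $\epsilon>0$, since $\epsilon=0$ follows by a limit.

Choose $h=\delta^\kappa$ with $\kappa=\min\{1/2P',\,(1-\alpha)/k_*\}$, so that $\bar\gamma\le h^2$. Then choose $n>k_*$ so large that $h^{n-1}\le\delta$.

On $h\le b\le2h$ the remainder in Eq. (8) is $O(\delta)$. Up to the same error, the backgrounds change only the $u_k$. The difference of the two finite sums is therefore $O(\delta)$ on this interval.

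Put $b=hv$. The functions $v^k$ and $v^{2k}\ln v$ are linearly independent on $1\le v\le2$, and the terms with $\ln h$ merge with the even powers. Each coefficient is thus bounded by a constant times the maximum of the sum:

$$|a\,s_k(\gamma)-a's_k'(\gamma')|\le C\delta h^{-k}\le C\xi,\qquad \xi=\epsilon^\alpha+\bar\gamma^P,\qquad -1\le k\le k_*.\tag{24}$$

Within this accuracy we may drop the terms with $p\ge P$ from $s_k$. Define

$$\Delta_i=|a-a'|+|\gamma-\gamma'|+\sum_{r=2}^{i}|l_r-l_r'|.$$

We now use Eq. (24) in the following order, for any $i\le k_*$.

1. Since $as_{-1}=-\frac{\pi^2}2a\gamma\,[1+O(\gamma)]$, the case $k=-1$ gives $|\gamma-\gamma'|\le C(\xi+\bar\gamma\Delta_{i+P})$.
2. Since $as_0=a\,[1+O(\gamma)]$, the case $k=0$ gives the same bound for $|a-a'|$.
3. By Eq. (22), the cases $k=1,\dots,i-1$ give the same bound for $|l_2-l_2'|,\dots,|l_i-l_i'|$ in turn.

In each step the correction terms are polynomials with an explicit factor $\gamma$, and they involve no length beyond $l_{i+P}$. Hence

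$$\Delta_i\le C\left(\xi+\bar\gamma\,\Delta_{i+P}\right).\tag{25}$$

Iterating $P$ times from $i=m$ gives $\Delta_m\le C(\xi+\bar\gamma^P\Delta_{k_*})$. Since $\Delta_{k_*}$ is bounded, statement (B) follows.

### C. Finitely many harmonics

Now $l_m=l_{M+1}$ for $m>M$. Every $\Delta_i$ with $i>M$ is then comparable to the distance $\Delta$ between the two parameter sets, which consist of $a$, $\gamma$ and the Fourier coefficients of $w$.

Take $n=2M+8$, a small fixed $h$, and $\bar\gamma\le h^2$. Let $\mathcal E_k$ be a linear functional on $C[h,2h]$ that extracts the coefficient of $e_k$ from the finite sums in Eq. (8). As in Sec. IV B, its norm can be taken to be $O(h^{-k})$. Then

$$\Xi_k=\mathcal E_k[f_\gamma]-s_k(\gamma)=O(h^{n-k-1}).$$

We need a bound on the gradient of $\Xi_k$ with respect to the parameters. Enlarge the convex class of cross-sections slightly, and take the splitting constant of Sec. III A strictly below their common lower bound. Each derivative then multiplies the weight of a path by at most $C(\mathcal N+L)$. By Eq. (9), fourth derivatives of $f_j$ are $O(j^4)$.

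Equations (15) and (17) now bound the second derivatives of $f_j$ by $Cj^2e^{-cjb/2}$. Summing over $j$, the second derivatives of $f_\gamma$ are $O(b^{-3})$, and those of $\Xi_k$ are $O(h^{-k-3})$. A difference quotient with step $h^{n/2+1}$ gives

$$|\nabla\Xi_k|\le Ch^{n/2-k-2}\le Ch,\qquad -1\le k\le M.$$

If the curves coincide, then $a\,\mathcal E_k[f_\gamma]=a'\mathcal E_k[f'_{\gamma'}]$, so $|as_k-a's_k'|\le Ch\Delta$. The three steps leading to Eq. (25) give $\Delta\le C(h+\bar\gamma)\Delta$. For small enough $h$ this forces $\Delta=0$, which proves statement (C) with $\gamma_M=h^2$.

## V. Relation to experiment

Restoring $l$, the leading terms for $\gamma\ll b\ll1$ are

$$\frac{\Delta\sigma}{aG_0}=\text{const}+\ln b+\frac{\pi^2}{2}\frac{\gamma}{b}-\frac{3\pi^2}{16}\,\frac{l_2}{l}\,|b|+\dots\tag{26}$$

The term linear in $|b|$ is absent from Eq. (1). It measures $l_2$, and no smooth even background can imitate it. It also lowers the logarithmic slope, in line with the explanation of $a<1$ given in Refs. 2 and 3. For isotropic scattering at $\gamma=0.01$ and $b=0.1$, its magnitude is $0.19$, against $0.76$ from Eq. (1). This is the size of the 25% discrepancy reported in the simulation of Ref. 2.

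If $w$ decreases with $|\theta|$, then $l/4\le l_2\le l$. The lower bound follows from $1-\cos2\theta\le4(1-\cos\theta)$ and is approached for small-angle scattering. The upper bound follows from $\int_0^\vartheta(\cos\theta-\cos2\theta)\,d\theta\ge0$. The assumption of Ref. 3 that long paths do not feel anisotropy therefore holds for the leading $1/S$ term only. At fixed mobility, anisotropy changes the next term by up to a factor of four.

Reference 3 reports a three- to fivefold shortage of paths at $S\simeq10^{-9}$ cm². The quoted densities and mobilities give $S/l^2\approx160$ and $12$ for the two structures. For decreasing $w$, the first correction in Eq. (5) is then at most about 1% and 10%, and it falls as $S$ grows. It does not account for the shortage. At these areas $\gamma S/l^2$ is still about $0.6$ and $0.4$ at the lowest temperatures, so the extrapolation to $T=0$ is a possible source of error. Statement (B) does not use that extrapolation.

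The results have limits. They hold to leading order in $1/k_Fl$ and for exponential dephasing. The constants in Eq. (7) have not been estimated, and high harmonics will demand very accurate data in the window $\gamma\ll b\ll1$. For infinitely many harmonics at fixed $\gamma>0$, we have proved determination to all orders in $\gamma$, but not exact uniqueness. No experimental curves have been processed here.

## VI. Conclusion

The statistics of closed paths contain the complete Born cross-section, that is, the power spectrum of the disorder for wave vectors up to $2k_F$. Each successive term in the tail of $W(S)$ adds one angular relaxation length, which is found from Eq. (22). The two functions extracted separately in Ref. 3 are thus not independent, since $W(S)$ fixes $\overline L(S)$ without a power-law assumption. A single magnetoresistance curve determines the relaxation lengths, the prefactor and the true phase breaking time to all orders in $\tau/\tau_\varphi$. At low enough temperature, and without background, it determines them exactly when the cross-section has finitely many harmonics.
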